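# A sharp distribution-free Wilks theorem for multi-class ROC analysis with unknown thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** To, Adimari and Chiogna (2023) proved that the empirical likelihood ratio for the true class fractions of a three-class diagnostic test has a $\chi^2_3$ limit at known thresholds. Their results for unknown thresholds require positive continuous densities and involve an unknown scale constant. We prove one theorem for any number of classes and any set of unknown thresholds, with no condition on densities or on ratios of sample sizes. It bounds the law of the profile statistic at every sample size and identifies its exact worst-case limit, with an error bound of optimal order. For the early-stage true class fraction, the smallest uniformly valid asymptotic 95% cut-off is 5.43, whereas the $\chi^2_1$ cut-off has worst-case coverage 0.891. We also prove that, without smoothness, no interval of root-$n$ length has asymptotically exact coverage at all distributions.

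**Keywords:** Empirical likelihood; Isoperimetric inequality; Least favourable distribution; ROC surface; Uniform coverage.

## 1. Introduction

An empirical likelihood (EL) confidence region is usually calibrated by a Wilks theorem (Owen, 2001). For nonsmooth parameters, this calibration may depend on features of the populations that cannot be checked from the data. Receiver operating characteristic (ROC) analysis with unknown thresholds is such a case.

Consider a marker with distribution functions $F_1,F_2,F_3$ in three ordered disease classes. Thresholds $t_1<t_2$ give the true class fractions (TCFs)
$$\theta_1=F_1(t_1),\qquad \theta_2=F_2(t_2)-F_2(t_1),\qquad \theta_3=1-F_3(t_2).$$
These triplets form the ROC surface (Nakas and Yiannoutsos, 2004).

To, Adimari and Chiogna (2023), hereafter TAC, base their inference on a three-sample EL ratio. Their Theorem 2.1 gives a $\chi^2_3$ limit when both thresholds are known, and needs no smoothness. Their Theorems 2.2 and 2.4 treat two unknown thresholds and one, respectively, by plugging in estimates. These two results assume continuous densities, positive at the estimated thresholds, and comparable sample sizes. The limits contain a scale constant, which is estimated by the bootstrap. Other EL intervals for $\theta_2$ are due to Dong and Tian (2015), Rahman, Zhao and others (2022), who use a profile EL with chi-squared calibration, and Hai, Shi and Qin (2023). For two samples, Miller (2024) studies a related likelihood ratio for differences of quantiles.

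Nonregular likelihood ratios are known to behave as squared distances from a Gaussian vector to a set (Chernoff, 1954), with chi-bar-squared laws for orthants (Kudô, 1963). Namkoong (2026) develops EL of this kind for directionally differentiable functionals, such as a maximum of means. Andrews and Mikusheva (2016) bound such distances through the curvature of the null set. A general ROC surface need not have bounded curvature or a tangent cone, and we know of no earlier sharp calibration over all ROC surfaces.

This paper extends Theorem 2.1 of TAC to unknown thresholds and to any number of classes, without adding hypotheses. We profile the thresholds out and determine the worst-case law of the resulting statistic. The main tool is an isoperimetric inequality for orthants.

Section 2 states the results, Section 3 compares cut-offs, and Section 4 discusses limitations. All proofs are in the Supplementary Materials that follow Section 4.

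## 2. The proposal

### 2.1 Multi-sample empirical likelihood and confidence regions for TCFs

Take independent samples of sizes $n_1,\dots,n_M$ from continuous distributions $F_1,\dots,F_M$, with $M\ge2$. For thresholds $-\infty=t_0\le t_1\le\dots\le t_M=\infty$, let $p_d(t)=F_d(t_d)-F_d(t_{d-1})$. Let $N_d(t)$ count the class-$d$ observations in $(t_{d-1},t_d]$. The EL statistic for $\theta\in(0,1)^M$ is
$$\ell(\theta;t)=2\sum_{d=1}^M n_dK\{N_d(t)/n_d,\theta_d\},\qquad K(x,p)=x\log\frac xp+(1-x)\log\frac{1-x}{1-p},$$
with $0\log0=0$. For $M=3$ this is the statistic of TAC.

Fix true thresholds $\tau_1<\dots<\tau_{M-1}$, and let $\mathcal F$ be the class of all continuous $F=(F_1,\dots,F_M)$ with $p(\tau)=\theta$. Let $J\subset\{1,\dots,M-1\}$ index the unknown thresholds, and put
$$\ell_J(\theta)=\min\{\ell(\theta;t):t_j=\tau_j\text{ for }j\notin J\},\qquad \sigma_d^2=n_d\theta_d(1-\theta_d),\qquad \sigma=\min_d\sigma_d .$$
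The known thresholds split the classes into consecutive blocks, of sizes $m_1,\dots,m_b$.

Let $Z$ be standard normal in $\mathbb R^m$ and $R=\|Z\|$. Let $D_m$ be the distance from $Z$ to the boundary of the orthant $O=(0,\infty)^m$. Conditioning on the signs of $Z$ gives
$$\Pr(D_m^2>c)=2^{-m}\sum_{k=1}^m\binom mk\Pr(\chi^2_k>c)+\Phi(-\sqrt c)^m. \tag{2.1}$$
In particular, $D_1^2\sim\chi^2_1$. Define
$$V_m=D_m+\frac{3RD_m+2\sqrt m}{\sigma},\qquad \Lambda_m=V_m^2\Big(1+\frac{V_m}{\sigma}\Big).$$
Finally, set $W_J=\sum_iD_{m_i}^2$ and $\Lambda_J=\sum_i\Lambda_{m_i}$, with independent summands.

**Theorem 1.** *Let the sample sizes, $\theta\in(0,1)^M$ and $J$ be arbitrary.*

*(i) For every $F\in\mathcal F$ and $c\ge0$, $\Pr_F\{\ell_J(\theta)>c\}\le\Pr(\Lambda_J>c)$.*

*(ii) There is a constant $C_M$, depending only on $M$, such that*
$$\sup_{c\ge0}\Big|\sup_{F\in\mathcal F}\Pr\nolimits_F\{\ell_J(\theta)>c\}-\Pr(W_J>c)\Big|\le\frac{C_M}{\sigma}.$$
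*This remains true if $\mathcal F$ is restricted to distributions with positive continuous densities.*

*(iii) When all thresholds are unknown, the order $1/\sigma$ in (ii) cannot be improved.*

The proof is in Sections A–D. If $J=\emptyset$, the law of $\ell_J$ does not depend on $F$ and $W_J\sim\chi^2_M$, so Theorem 2.1 of TAC is a special case.

Let $c_{J,\alpha}$ be the $(1-\alpha)$-quantile of $W_J$. The region $\{\theta:\ell_J(\theta)\le c_{J,\alpha}\}$ has worst-case coverage $1-\alpha+O(1/\sigma)$, and every smaller constant cut-off undercovers in the limit. The $(1-\alpha)$-quantile of $\Lambda_J$ guarantees coverage at every sample size, and converges to $c_{J,\alpha}$ as $\sigma\to\infty$.

TAC set $\ell=\infty$ in some cases where a count equals $0$ or $n_d$. Our $\ell$ is at least $2\sigma^2$ there, so the two conventions give the same event $\{\ell_J\le c\}$ for $c<2\sigma^2$.

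Continuity is only a normalization if ties are broken at random. Attach an independent uniform variable $u$ to each observation $y$, order the pairs lexicographically, and allow thresholds to be pairs. With $\bar F$ the average of $\Phi,F_1,\dots,F_M$, the map $(y,u)\mapsto\bar F(y-)+u\{\bar F(y)-\bar F(y-)\}$ produces continuous distributions. It almost surely preserves the ordering, which is all that $\ell_J$ uses.

### 2.2 Confidence intervals for TCF$_2$

Let $M=3$ and $J=\{1,2\}$, and fix $\theta_1$ and $\theta_3$. Then $W_J=D_3^2$, and we take the convex hull of
$$\{\theta_2:\ell_J(\theta_1,\theta_2,\theta_3)\le c_{J,\alpha}\}. \tag{2.2}$$
No scale constant has to be estimated.

Suppose the sample sizes are of common order $n$. By the inequalities of Pinsker and of Dvoretzky, Kiefer and Wolfowitz (DKW), $p(t)-\theta=O_P(n^{-1/2})$ uniformly over the pairs with $\ell(\theta;t)\le c_{J,\alpha}$. Hence (2.2) has length $O_P(n^{-1/2})$ whenever, near the thresholds, the densities $f_1,f_3$ are bounded away from zero and $f_2$ is bounded.

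The cut-off can be lowered to the Wilks value in the smooth case, without losing validity, by the device of Berger and Boos (1994). Let $n=n_1+n_2+n_3$, and let each $n_d/n$ have a positive limit. Write $\widehat F_d$ for the empirical distributions. Let $\mathcal G_n$ be the set of continuous triples $G$ such that, for each $d$,
$$\|\widehat F_d-G_d\|_\infty\le n^{-2/5},\qquad |\widehat F_d(I)-G_d(I)|\le n^{-3/5}\ \text{ for all intervals $I$ with }G_d(I)\le n^{-1/3}.$$
The probability $\varepsilon_n=\Pr_F(F\notin\mathcal G_n)$ does not depend on $F$ and tends to zero. For each $G\in\mathcal G_n$ whose ROC surface contains $\theta$, take the $(1-\alpha+\varepsilon_n)$-quantile of $\ell_J(\theta)$ under $G$. Let $\widehat c(\theta)$ be the supremum of these quantiles and of $\chi^2_{1,1-\alpha}$.

**Proposition 2.** *Whenever $\varepsilon_n<\alpha$, the cut-off $\widehat c(\theta)$ gives coverage at least $1-\alpha$ for every continuous $F$. For fixed $\theta$, $\widehat c(\theta)\le c_{J,\alpha}+o(1)$ uniformly over samples. If the densities are continuous and $f_1(\tau_1),f_2(\tau_1),f_2(\tau_2),f_3(\tau_2)>0$, as in Theorem 2.2 of TAC, then $\widehat c(\theta)\to\chi^2_{1,1-\alpha}$ in probability, uniformly in $\theta_2$.*

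The proof is in Section E.

### 2.3 Exact coverage without smoothness is impossible

Theorem 1 gives coverage that is asymptotically at least nominal. One would prefer coverage converging to exactly $1-\alpha$ at every distribution. This fails for every method, even in a small model.

Fix $\theta_1,\theta_3\in(0,1)$. Let $\mathcal D\subset L^1[0,1]$ consist of the functions with values in $[1/4,1/2]$. For $\omega=(\tau_1,\tau_2,f)$ in $\Omega=(0,1)\times(1,2)\times\mathcal D$, let $F_1$ and $F_3$ be normal with unit variance, with $F_1(\tau_1)=\theta_1$ and $1-F_3(\tau_2)=\theta_3$. Let $F_2$ have density $f$ on $[0,1]$, $1/4$ on $(1,2]$, and $3/4-\int f$ on $(2,3]$. Then
$$\theta_2(\omega)=\int_{\tau_1}^1f+(\tau_2-1)/4 .$$
The density of $F_2$ lies in $[1/4,1/2]$ on its support, but need not be continuous.

**Theorem 3.** *Let $0<\alpha<1/2$ and $n_1=n_2=n_3=n$. No sequence of closed intervals $I_n$, randomized or not, satisfies at every $\omega\in\Omega$ both*
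$$\Pr\nolimits_\omega\{\theta_2(\omega)\in I_n\}\to1-\alpha\qquad\text{and}\qquad |I_n|=O_P(n^{-1/2}).$$

The proof is in Section F. Neither condition is assumed to hold uniformly in $\omega$. The interval (2.2) has root-$n$ length and asymptotically at least nominal coverage throughout this model, so some overcoverage is unavoidable.

### 2.4 Confidence regions for the pair (TCF$_2$, TCF$_3$)

Fix $\theta_1$ and the second threshold, as in Theorem 2.4 of TAC. Now $J=\{1\}$, the blocks have sizes 2 and 1, and $W_J=D_2^2+\chi^2_1$ with independent summands. By Theorem 1, the region $\{(\theta_2,\theta_3):\ell_J(\theta)\le c_{J,\alpha}\}$ has worst-case coverage $1-\alpha+O(1/\sigma)$.

## 3. Numerical comparison

For the interval (2.2), formula (2.1) becomes
$$\Pr(D_3^2>r^2)=\Phi(-r)+\tfrac38e^{-r^2/2}+\tfrac14r\,\Phi'(r)+\Phi(-r)^3 .$$
The table follows from this formula. The $\chi^2_3$ row is the cut-off obtained by projecting the fixed-threshold regions of TAC.

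| Nominal level | 0.90 | 0.95 | 0.99 |
|---|---|---|---|
| $\chi^2_1$ cut-off | 2.71 | 3.84 | 6.63 |
| Its worst-case limiting coverage | 0.811 | 0.891 | 0.972 |
| Sharp cut-off $c_{J,\alpha}$ | 4.01 | 5.43 | 8.75 |
| $\chi^2_3$ cut-off | 6.25 | 7.81 | 11.34 |

The statistic can be large because the empirical surface passes above $\theta$ or below it. Bounding each event by its own worst case gives the 95% cut-off 6.86. The reduction to 5.43 comes from Lemma A.1, which shows that the two events cannot both be at their worst.

## 4. Discussion

Theorem 1 determines the best constant calibration of the profile EL ratio over all distributions. Theorem 3 shows that its inequality cannot be turned into exact asymptotic coverage by choosing another procedure.

The constants in $\Lambda_J$ are crude, so the finite-sample cut-off is conservative unless $\sigma$ is large. Proposition 2 is an existence result, and we give no algorithm for $\widehat c$. Our regions concern one point of the ROC surface at a time, and we do not treat the volume under the surface.

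## Supplementary Materials

Inequalities between vectors are coordinatewise, and $\mathbf 1=(1,\dots,1)$. The letter $C$ denotes constants depending only on $M$.

### A. An isoperimetric inequality for the orthant

Write $\delta_A(z)=\max\{\operatorname{dist}(z,A),\operatorname{dist}(z,A^c)\}$ for the distance from $z$ to $\partial A$.

**Lemma A.1.** *Let $A\subset\mathbb R^m$ be a Borel set with $O\subset A$ and $A\cap(-O)=\emptyset$. If $Z$ is uniform on the sphere of radius $R>0$ about the origin, then*
$$\Pr\{\delta_A(Z)\ge r\}\le\Pr\{\delta_O(Z)\ge r\}\qquad\text{for all }r>0.$$

We use Lévy's isoperimetric inequality (Ledoux, 2001, Section 2.1). It states that the open geodesic $\phi$-neighbourhood of a Borel set occupying half of a sphere has at least the measure of the $\phi$-neighbourhood of a hemisphere. The functional $\Pi$ below is a spherical version of the Minkowski-type perimeter, and the level-set step comes from the coarea formula for that perimeter (Chambolle, Morini and Ponsiglione, 2012).

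*Proof.* The case $m=1$ is trivial, so let $m\ge2$. Since $0\in\partial A$, we have $\delta_A(Z)\le R$. By left continuity it suffices to treat $r<R$.

The open ball $B(Z,r)$ then avoids the origin, so we regard all sets as subsets of $X=\mathbb R^m\setminus\{0\}$. Say that the ball *cuts* $E$ if it meets both $E$ and $X\setminus E$, and let $\Pi(E)$ be the probability of this event. We must show that $\Pi(A)\ge\Pi(O)$. Put $E^*=X\setminus(-E)$. By symmetry, $\Pi(E^*)=\Pi(E)$.

*Step 1: if $E$ is Borel and $E=E^*$, then $\Pi(E)\ge\Pr(|Z_1|<r)$.* Let $\phi=\arcsin(r/R)$, and let $\Sigma$ be the sphere of radius $R\cos\phi$ about the origin. A point of $\Sigma$ belongs to $B(Z,r)$ exactly when its angle with $Z$ is less than $\phi$. Since $E=E^*$, both $E$ and its complement occupy half of $\Sigma$. By Lévy's inequality, the ball misses each of them with probability at most $\Pr(Z_1\le-r)$. This proves the claim.

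*Step 2: intersecting with half-spaces.* Let $H_i$ consist of the $x\in X$ with $x_i>0$, together with those for which $x_i=0$ and the first nonzero coordinate is positive. Then $H_i=H_i^*$ and $\Pi(H_i)=\Pr(|Z_1|<r)$. For Borel $E$, put
$$f=1_E+1_{E^*}+1_{H_i},\qquad L_k=\{f\ge k\},\quad k=1,2,3.$$
On any ball, the number of sets $L_k$ that are cut equals the oscillation of $f$. This is at most the number of sets among $E,E^*,H_i$ that are cut. Taking expectations,
$$\Pi(L_1)+\Pi(L_2)+\Pi(L_3)\le2\Pi(E)+\Pi(H_i).$$
Since $f(-x)=3-f(x)$, we have $L_1=L_3^*$ and $L_2=L_2^*$. Thus $\Pi(L_1)=\Pi(L_3)$, and Step 1 gives $\Pi(L_2)\ge\Pi(H_i)$. As $L_3=E\cap E^*\cap H_i$, we obtain
$$\Pi(E\cap E^*\cap H_i)\le\Pi(E).$$

*Step 3: iteration.* Set $A_0=A$ and $A_i=A_{i-1}\cap A_{i-1}^*\cap H_i$. By induction, every $A_i$ contains $O$ and avoids $-O$. Moreover $O\subset A_m\subset\overline O$, so an open ball cuts $A_m$ exactly when it cuts $O$. Therefore $\Pi(O)=\Pi(A_m)\le\Pi(A)$. ∎

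### B. Thresholds and counts

Different blocks involve disjoint samples and disjoint sets of unknown thresholds. Hence $\ell_J$ is a sum of independent block statistics. Consider one block and label its classes $1,\dots,m$. The end points $t_0,t_m$ are fixed, possibly infinite, and the other thresholds are free.

For any $t,t'$, taking the first $d\ge1$ with $t_d\le t'_d$ shows that
$$(t_{d-1},t_d]\subset(t'_{d-1},t'_d]\quad\text{for some }d. \tag{B.1}$$

**Lemma B.1.** *(a) For each $p\in(0,1)^m$ there is $t$ with $p(t)\ge p$ or $p(t)\le p$.*

*(b) Suppose the observations have no ties, and let $\mathcal C\subset\mathbb Z_{\ge0}^m$ be connected by unit steps. If $N(t)\ge a$ and $N(t')+\mathbf 1\le a'$ with $a,a'\in\mathcal C$, then $N(s)\in\mathcal C$ for some thresholds $s$.*

*Proof.* (a) Choose $t_1,\dots,t_{m-1}$ successively so that $p_d(t)=p_d$. If this is impossible at some step, set the remaining thresholds equal to $t_m$; then $p(t)\le p$. Otherwise $p(t)$ and $p$ differ only in their last coordinate, and are comparable.

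(b) Let $S=\{k\in\mathbb Z_{\ge0}^m:k\le N(s)\text{ for some }s\}$. This decreasing set contains $a$ and, by (B.1), does not contain $a'$. A path in $\mathcal C$ from $a$ to $a'$ therefore contains a point $k\in S$ with $k+e_d\notin S$ for some unit vector $e_d$.

Take $s$ with $N(s)\ge k$. For $i=1,\dots,d-1$, move $s_i$ left until $N_i(s)=k_i$. For $i=m,\dots,d+1$, move $s_{i-1}$ right until $N_i(s)=k_i$. Each move only enlarges the adjacent interval on the side of class $d$. At the end, $N_i(s)=k_i$ for $i\ne d$, and $N_d(s)\ge k_d$. Equality holds because $k+e_d\notin S$. ∎

With three or more classes, distant thresholds can give almost the same TCFs. The empirical surface then need not be locally a translate of the true one. The next lemma, a coordinatewise use of the Fréchet upper bound, removes this difficulty.

Let $Q_d(z,p)$ be the $\Phi(z)$-quantile of the $\mathrm{Bin}(n_d,p)$ law; it is nondecreasing in both arguments. For a standard normal vector $Z$ independent of the data, put $\widetilde N_d(t)=Q_d\{Z_d,p_d(t)\}$.

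**Lemma B.2.** *If $\mathcal T$ is a countable set of threshold vectors and $U\subset\mathbb Z^m$ is increasing or decreasing, then*
$$\Pr\{N(t)\notin U\ \forall t\in\mathcal T\}\le\Pr\{\widetilde N(t)\notin U\ \forall t\in\mathcal T\}.$$

*Proof.* Let $U$ be increasing; the other case is symmetric. Replace the processes $N_d$ by $\widetilde N_d$ one at a time. Condition on the other coordinates, which are independent of both $N_d$ and $Z_d$. The event then has the form $\{N_d(t)\le h(t)\ \forall t\in\mathcal T\}$, so its probability is at most
$$\inf_{t\in\mathcal T}\Pr[\mathrm{Bin}\{n_d,p_d(t)\}\le h(t)].$$
This infimum equals $\Pr\{\widetilde N_d(t)\le h(t)\ \forall t\in\mathcal T\}$, because the events in that intersection are nested half-lines in $Z_d$. ∎

### C. Two binomial estimates

We drop the class index in this section. Let $\rho(x,p)=\operatorname{sgn}(x-p)\sqrt{2nK(x,p)}$ and $s(v)=\sqrt{nv(1-v)}$. For $X\sim\mathrm{Bin}(n,p)$, $0<p<1$ and $0\le k<n$, Zubkov and Serov (2013) proved that
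$$\Phi\{\rho(k/n,p)\}\le\Pr(X\le k)\le\Phi[\rho\{(k+1)/n,p\}]. \tag{C.1}$$
At the two extreme points they state the exact values $(1-p)^n$ and $1-p^n$. These imply (C.1), since $\Phi(-x)\le e^{-x^2/2}$ for $x\ge0$.

**Lemma C.1.** *For $p,\theta\in(0,1)$, $z\in\mathbb R$ and $w=\rho(\theta,p)$,*
$$|Q(z,p)-n\theta|\le1+|z-w|\Big\{s(\theta)+\frac{|z|+|w|}{\sqrt2}\Big\}. \tag{C.2}$$
*For $x\in[0,1]$ and $y=n(x-\theta)/s(\theta)$,*
$$2nK(x,\theta)\le y^2\{1+|y|/s(\theta)\}. \tag{C.3}$$

*Proof.* Let $\bar z$ be the point nearest to $z$ in the range of the increasing function $\rho(\cdot,p)$, and write $\bar z=\rho(x,p)$. This range contains $0$ and $w$, so $|\bar z|\le|z|$ and $|\bar z-w|\le|z-w|$. By (C.1), $|Q(z,p)-nx|\le1$.

For $u\in(0,1)$, Taylor's theorem in the natural parameter gives $\rho(u,p)=s(v)(\operatorname{logit}u-\operatorname{logit}p)$ for some $v$ between $u$ and $p$. Also $\rho\,\partial_u\rho=n(\operatorname{logit}u-\operatorname{logit}p)$, so $\partial_u\rho=n/s(v)$ for $u\neq p$. It follows that
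$$n|x-\theta|\le|z-w|\max_v s(v),$$
where $v$ ranges over the convex hull of $\{x,\theta,p\}$.

The map $(a,b)\mapsto ab$ is 1-Lipschitz on the unit disc, and $K$ dominates the squared Hellinger distance. Hence
$$|s(v)-s(v')|^2\le n\big\{(\sqrt v-\sqrt{v'})^2+(\sqrt{1-v}-\sqrt{1-v'})^2\big\}\le nK(v,v').$$
For $v$ between $\theta$ and $p$ we have $K(\theta,v)\le K(\theta,p)$, so $s(v)\le s(\theta)+|w|/\sqrt2$. For $v$ between $p$ and $x$ we have $K(v,p)\le K(x,p)$, so $s(v)\le s(p)+|z|/\sqrt2$. These bounds give (C.2).

For (C.3), let $h(u)=(1+u)\log(1+u)-u$. For $u\ge0$, $h(u)\le u^2/2$. For $0\le u\le1$,
$$h(-u)=\sum_{k\ge2}\frac{u^k}{k(k-1)}\le\frac{u^2(1+u)}2.$$
Apply these bounds to
$$K(x,\theta)=\theta\,h\Big(\frac{x-\theta}{\theta}\Big)+(1-\theta)\,h\Big(\frac{\theta-x}{1-\theta}\Big),$$
where both arguments have absolute value at most $|y|/s(\theta)$. ∎

### D. Proof of Theorem 1

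**Part (i).** Stochastic order is preserved under independent sums, so it suffices to treat one block. Put
$$q(k)=\Big\{\sum_d(k_d-n_d\theta_d)^2/\sigma_d^2\Big\}^{1/2},\qquad T=\min_tq\{N(t)\}.$$
By (C.3), the block statistic is at most $T^2(1+T/\sigma)$. We show that $T$ is stochastically smaller than $V_m$.

Let $\rho_d$ be the function $\rho$ with $n=n_d$. The map $w(p)=\{\rho_d(\theta_d,p_d)\}_{d\le m}$ is an order-reversing homeomorphism from $(0,1)^m$ onto $\mathbb R^m$, with $w(\theta)=0$. Define
$$A=\{w(p):p\le p(t)\text{ for some }t\}.$$
This set is closed, by compactness of the set of extended thresholds. It contains $O$ because $p(\tau)=\theta$, and it avoids $-O$ by (B.1).

Choose countable dense subsets of $A$ and $A^c$. To each chosen point $w(p)\in A$, attach thresholds $t$ with $p(t)\ge p$. To each chosen point $w(p)\in A^c$, attach thresholds $t$ with $p(t)\le p$; these exist by Lemma B.1(a). Let $\mathcal T$ collect all the attached thresholds.

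Fix $v>2\sqrt m/\sigma$, and put
$$g(R)=\frac{v-2\sqrt m/\sigma}{1+3R/\sigma},\qquad \mathcal C=\{k\in\mathbb Z^m_{\ge0}:q(k)\le v\}.$$
The set $\mathcal C$ is connected by unit steps, since each of its points can be moved coordinatewise to a fixed minimizer of $q$. Let
$$U^+=\{k:k\ge a\text{ for some }a\in\mathcal C\},\qquad U^-=\{k:k+\mathbf 1\le a\text{ for some }a\in\mathcal C\}.$$
By Lemma B.1(b), if $T>v$ then $N(\cdot)$ avoids $U^+$ or avoids $U^-$. Lemma B.2 gives
$$\Pr(T>v)\le\Pr\{\widetilde N(t)\notin U^+\ \forall t\in\mathcal T\}+\Pr\{\widetilde N(t)\notin U^-\ \forall t\in\mathcal T\}.$$

Suppose $\operatorname{dist}(Z,A)<g(R)$, where $R=\|Z\|>0$. Since $0\in\partial A$, some chosen point $w=w(p)\in A$ satisfies $\|Z-w\|<\min\{g(R),2R\}$. Then $(|Z_d|+|w_d|)/\sqrt2\le4R/\sqrt2\le3R$. Put $k_d=Q_d(Z_d,p_d)$. By (C.2) and the triangle inequality,
$$\max\{q(k),q(k+\mathbf 1)\}\le2\sqrt m/\sigma+\|Z-w\|(1+3R/\sigma)\le v .$$
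Thus $k$ and $k+\mathbf 1$ lie in $\mathcal C$. At the attached thresholds $\widetilde N(t)\ge k$, so $\widetilde N(t)\in U^+$.

If $\operatorname{dist}(Z,A^c)<g(R)$, the same argument gives $t\in\mathcal T$ with $\widetilde N(t)\le k$ and $k+\mathbf 1\in\mathcal C$, so $\widetilde N(t)\in U^-$.

The events $\{\operatorname{dist}(Z,A)\ge g(R)\}$ and $\{\operatorname{dist}(Z,A^c)\ge g(R)\}$ are disjoint, because $g(R)>0$. Therefore
$$\Pr(T>v)\le\Pr\{\delta_A(Z)\ge g(R)\}. \tag{D.1}$$
By Lemma A.1, applied conditionally on $R$, the right side is at most $\Pr\{D_m\ge g(R)\}=\Pr(V_m\ge v)$. For $v\le2\sqrt m/\sigma$ the last probability equals one. Taking right limits in $v$ gives $\Pr(T>v)\le\Pr(V_m>v)$ for all $v$, as required.

**Part (ii), upper bound.** We may assume $\sigma\ge1$. Since $D_m\le R$,
$$D_m\le\sqrt{\Lambda_m}\le D_m+C(1+R)^4/\sigma .$$
At every point, $D_m=\|Z_S\|$ for some nonempty set $S$ of coordinates. For each $S$, each $r\geq0$ and each integer $j\ge0$, the set
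$$\big\{z:j\le\|z\|<j+1,\ \big|\|z_S\|-r\big|\le C(j+2)^4/\sigma\big\}$$
has Lebesgue measure at most $C(j+2)^{m+3}/\sigma$. The Gaussian density on it is at most $e^{-j^2/2}$.

Summing over $S$ and $j$ shows that $\Lambda_m$ and $D_m^2$ are within Kolmogorov distance $C/\sigma$. Such distances are subadditive under independent sums, so the upper bound follows from (i).

**Part (ii), lower bound.** Return to the original $M$ classes. Give class $d$ mass $\theta_d$ on a compact interval inside $(\tau_{d-1},\tau_d)$, called its main interval. Put the remaining mass of classes $2,\dots,M$ to the left of all main intervals. Put the remaining mass of class 1 to the right of all of them. Use continuous densities throughout. This defines $F\in\mathcal F$, and the counts $X_d=N_d(\tau)$ are independent $\mathrm{Bin}(n_d,\theta_d)$ variables.

If $N_1(t)=0$ or $N_M(t)=0$, then $\ell(\theta;t)\ge2\sigma^2$. Otherwise $t_1$ lies to the right of the remaining mass of classes $2,\dots,M$, and $t_1\le t_{M-1}$ lies to the left of the remaining mass of class 1. Hence $N(t)\le X$. By (B.1), equality holds for at least one class in each block.

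Put $\eta_d=\rho_d(X_d/n_d,\theta_d)$ and $\zeta_d=\rho_d\{N_d(t)/n_d,\theta_d\}$. In the second case, $\eta_B-\zeta_B\in\partial O$ for each block $B$, so $\|\zeta_B\|\ge\delta_O(\eta_B)$. Since $\ell(\theta;t)=\|\zeta\|^2$,
$$\ell_J(\theta)\ge\min\Big\{2\sigma^2,\ \sum_B\delta_O(\eta_B)^2\Big\}.$$

By (C.1), the Kolmogorov distance between $\eta_d$ and a standard normal variable is at most $\max_k\Pr(X_d=k)\le C/\sigma$. The set $\{\delta_O>r\}$ is the disjoint union of an increasing set and a decreasing set. Replacing the $\eta_d$ by normal variables one at a time therefore changes its probability by at most $C/\sigma$.

Summing over blocks proves the lower bound for $c<2\sigma^2$. For $c\ge2\sigma^2$ it is trivial, because $\Pr(W_J>c)\le M/(2\sigma^2)$.

Finally, mix this $F$ with weight $\epsilon$ with any member of $\mathcal F$ having positive continuous densities. The mixture lies in $\mathcal F$ and has positive continuous densities. The law of the data converges in total variation as $\epsilon\to0$, so the same bound holds for the restricted class.

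**Part (iii).** Take $\theta_d=1/2$ and $n_d=n$ odd for all $d$, so that $\sigma=\sqrt n/2$. Pinsker's inequality gives $\ell_J\ge M/n>1/n$ for every sample. However,
$$\Pr(D_M^2\le1/n)\ge2^{1-M}\Pr(0<Z_1\le n^{-1/2}),$$
which has order $1/\sigma$. The difference in (ii) at $c=1/n$ is at least this large. ∎

### E. Proof of Proposition 2

The probability integral transform shows that $\varepsilon_n$ does not depend on $F$. It tends to zero by the DKW inequality and by Bernstein's inequality, applied to intervals with end points on a grid of mesh $1/n$.

On $\{F\in\mathcal G_n\}$, the cut-off is at least the true $(1-\alpha+\varepsilon_n)$-quantile. This gives the coverage claim. The second claim follows from Theorem 1(i) and from $c_{J,\alpha}\ge\chi^2_{1,1-\alpha}$, which is Lemma A.1 applied to the half-space $\{z_1>0\}$.

For the last claim, suppose $F\in\mathcal G_n$ and $n$ is large. Every $G\in\mathcal G_n$ then satisfies
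$$\|G_d-F_d\|_\infty\le2n^{-2/5},\qquad |G_d(I)-F_d(I)|\le2n^{-3/5}\ \text{ whenever }F_d(I)\le n^{-1/3}/2 .$$
Take any deterministic sequence $G^{(n)}$ with these properties. Take any points $\theta^{(n)}$ on their ROC surfaces with the fixed first and third coordinates. The corresponding thresholds $\tau^{(n)}$ converge to $\tau$, and $\theta_2^{(n)}$ converges to the true value, which lies in $(0,1)$. For fixed $u\in\mathbb R^2$, the TCFs of $G^{(n)}$ at $\tau^{(n)}+u/\sqrt n$ equal
$$\theta^{(n)}+n^{-1/2}\big(f_1(\tau_1)u_1,\ f_2(\tau_2)u_2-f_2(\tau_1)u_1,\ -f_3(\tau_2)u_2\big)+o(n^{-1/2}).$$

Let $A_n$ be the set of Section D for $G^{(n)}$ and $\theta^{(n)}$. By (B.1), the images of these TCFs under $w$ lie in $\partial A_n$. They converge to $Bu$, for a fixed matrix $B$ of rank two. Hence $\limsup_n\delta_{A_n}(z)\le\operatorname{dist}(z,B\mathbb R^2)$ for every $z$.

Now (D.1), (C.3) and Fatou's lemma give
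$$\limsup_n\Pr\nolimits_{G^{(n)}}\{\ell_J(\theta^{(n)})>c\}\le\Pr(\chi^2_1>c).$$
The sequences were arbitrary, so the quantiles defining $\widehat c$ are uniformly at most $\chi^2_{1,1-\alpha}+o(1)$ on $\{F\in\mathcal G_n\}$. ∎

### F. Proof of Theorem 3

Impossibility arguments in Gaussian shift experiments go back at least to Hirano and Porter (2012). Here we combine analyticity of power functions with Baire's theorem, which removes the need for local uniformity.

Suppose such intervals exist, and fix $\eta>0$ with $\alpha+2\eta<1-\alpha$. The space $\Omega$ is completely metrizable. Both $\theta_2(\omega)$ and, in total variation, the law of the data depend continuously on $\omega$.

For an integer $L$, let $E_L$ be the set of $\omega$ such that, for all $n\ge L$,
$$\Pr\nolimits_\omega\{\theta_2(\omega)\in I_n\}\ge1-\alpha-\eta,\qquad \Pr\nolimits_\omega(|I_n|\le L/\sqrt n)\ge1-\eta .$$
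The first probability is upper semicontinuous, because $I_n$ is closed, and the second is continuous. The sets $E_L$ are thus closed, and they cover $\Omega$. By Baire's theorem, some $E_L$ contains a nonempty open set $U$.

Choose a value $\psi$ taken by $\theta_2$ on $U$, and let $U_0=\{\omega\in U:\theta_2(\omega)=\psi\}$. The continuous functions $\beta_n(\omega)=\Pr_\omega(\psi\in I_n)$ converge to $1-\alpha$ on the completely metrizable space $U_0$. Fix $\epsilon>0$. By Baire's theorem again, there is a nonempty relatively open $U_\epsilon\subset U_0$ on which $|\beta_n-(1-\alpha)|\le\epsilon$ for all sufficiently large $n$. Pick $(\tau_1,\tau_2,f)\in U_\epsilon$.

Let $\kappa:[0,1]\to\mathbb R$ be absolutely continuous with $\kappa(0)=0$. Let its slope on $(2^{-k-1},2^{-k})$ be 1 for even $k$ and 2 for odd $k$. Obtain $f_n\in\mathcal D$ from $f$ by setting $f_n(\tau_1+x/\sqrt n)=\kappa'(x)/4$ for $0<x<1$. Put
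$$\omega_n(x,y)=\Big(\tau_1+\frac x{\sqrt n},\ \tau_2+4\int(f-f_n)+\frac y{\sqrt n},\ f_n\Big).$$
These points converge to $(\tau_1,\tau_2,f)$, uniformly for bounded $(x,y)$. Moreover,
$$\theta_2\{\omega_n(x,y)\}=\psi+\frac{y-\kappa(x)}{4\sqrt n},\qquad 0\le x\le1 .$$

Fix $n$ large enough, and let $h_\epsilon(x,y)=\beta_n\{\omega_n(x,y)\}$. Then
$$|h_\epsilon\{x,\kappa(x)\}-(1-\alpha)|\le\epsilon\quad(0\le x\le1),\qquad h_\epsilon(0,4L+1)\le\alpha+2\eta .$$
The first inequality holds because those points lie in $U_\epsilon$. The second holds because $\omega_n(0,4L+1)\in E_L$, and its value of $\theta_2$ exceeds $\psi$ by more than $L/\sqrt n$.

The variables $x$ and $y$ only shift the two normal populations. By sufficiency, $h_\epsilon(x,y)=\mathbb E\,\phi_\epsilon(Z_1+x,Z_2+y)$ for some measurable $\phi_\epsilon:\mathbb R^2\to[0,1]$. Take a weak-* limit $\phi$ of $\phi_\epsilon$ along a sequence $\epsilon\to0$. The function $h(x,y)=\mathbb E\,\phi(Z_1+x,Z_2+y)$ is real analytic on $\mathbb R^2$. It equals $1-\alpha$ on the graph of $\kappa$, and $h(0,4L+1)\le\alpha+2\eta$.

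That graph contains segments of lines $y=x+b_k$, with distinct $b_k\to0$. By analyticity, $h=1-\alpha$ on the whole of each line. Thus $h(0,b_k)=1-\alpha$ for every $k$, and the identity theorem gives $h(0,\cdot)\equiv1-\alpha$. This contradicts $h(0,4L+1)\le\alpha+2\eta<1-\alpha$. ∎
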